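\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}

\title[Engel fixed points and large rank]{On groups with many automorphisms\\ whose fixed points are Engel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an elementary abelian group $A$ of order $q^r$ act coprimely on a finite group $G$ so that $C_G(a)$ is $n$-Engel for all $a\in A^{\#}$. Acciarri, Shumyatsky and Silveira proved that if $r\geq3$, then $G$ is $k$-Engel with $k$ bounded in terms of $n$ and $q$. We study when the bound can be made independent of $q$, and prove the following.

If $r\geq n+2$, then, apart from the Sylow subgroups for finitely many primes determined by $n$, the group $G$ is nilpotent of class bounded in terms of $n$ alone. For $r$ large in terms of $n$ it is $n$-Engel, with the same exceptions (Theorem A4).

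The rank $n+2$ is best possible. The exceptional primes are unavoidable: for them the dependence on $q$ persists when $r$ is a tower of exponentials of height proportional to $\log n$, and no rank guarantees $k=n$ when $n=3$ (Theorems C1--C3).
\end{abstract}

\maketitle

\section{Introduction}

When a finite group $A$ acts coprimely on a finite group $G$, a law satisfied by the centralizers of the automorphisms often forces a similar law on $G$. The model result is due to Khukhro and Shumyatsky \cite{KS}: if $A$ is noncyclic of order $q^2$, with $q$ prime, and every $C_G(a)$ with $a\in A^{\#}$ has exponent dividing $n$, then $G$ has $\{n,q\}$-bounded exponent. As usual, $A^{\#}=A\setminus\{1\}$, and a quantity is called $\{a,b,\dots\}$-bounded if it has an upper bound depending only on $a,b,\dots$.

This paper concerns the Engel laws. Write $[x,_ny]$ for the left-normed commutator $[x,y,\dots,y]$ with $n$ entries $y$. An element $y$ is $n$-Engel in $G$ if $[x,_ny]=1$ for all $x\in G$, and a group is $n$-Engel if each of its elements is. The next two theorems come from \cite{ShSi} and \cite{ASS} respectively. We keep the labels used in \cite{ASS}.
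\medskip

{\bf Theorem A2.} {\it If an elementary abelian group $A$ of order $q^2$ acts coprimely on a finite group $G$, and the centralizers $C_G(a)$, $a\in A^{\#}$, consist of elements that are $n$-Engel in $G$, then $G$ is $k$-Engel with $\{n,q\}$-bounded $k$.}
\medskip

{\bf Theorem A3.} {\it If an elementary abelian group $A$ of order $q^3$ acts coprimely on a finite group $G$, and the centralizers $C_G(a)$, $a\in A^{\#}$, are $n$-Engel groups, then $G$ is $k$-Engel with $\{n,q\}$-bounded $k$.}
\medskip

These results have been extended in several directions. Acciarri and Silveira \cite{AcSi} allowed $A$ to have any rank $r$ and placed the Engel condition on terms of the lower central or derived series of the centralizers; their bounds depend on $n$, $q$ and $r$. Powers of fixed points were treated in \cite{AcSi2}, and cyclic groups of automorphisms of profinite groups in \cite{AKS,MaSh}. For fixed points with small Engel sinks, the order of the nilpotent residual was bounded independently of $q$ in \cite{sinks}, but that result gives no information on nilpotent groups. All bounds for $k$ known to us depend on $q$.

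Our main result removes this dependence, and reaches the optimal value $k=n$, away from finitely many primes.
\medskip

{\bf Theorem A4.} {\it For every positive integer $n$ there are positive integers $c$ and $e$ with the following property. Let $q$ be any prime, and let an elementary abelian group $A$ of order $q^r$, $r\geq n+2$, act coprimely on a finite group $G$ so that $C_G(a)$ is $n$-Engel for all $a\in A^{\#}$. Then $G=P\times Q$, where all prime divisors of $|P|$ divide $e$, the order of $Q$ is prime to $e$, and
\begin{enumerate}
\item $Q$ is nilpotent of class at most $c$;
\item if $r\geq c+1$, then $Q$ is $n$-Engel;
\item $G$ is $k$-Engel with $\{n,d\}$-bounded $k$, where $d$ is the derived length of $P$.
\end{enumerate}}
\medskip

For $n\geq2$ the theorem requires a larger rank than Theorem A3. This cannot be avoided, since below the rank $n+2$ the number $k$ must grow at least linearly with $q$.
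\medskip

{\bf Theorem C1.} {\it Let $r\leq n+1$, and let $p$ and $q$ be distinct primes with $q>r+1$. Then an elementary abelian group $A$ of order $q^r$ acts on a finite $p$-group $G$ so that $C_G(a)$ is $n$-Engel for all $a\in A^{\#}$, while $G$ is not $(q-2)$-Engel.}
\medskip

The statement one would most like to have is a version of Theorem A4 without exceptional primes. It would say that $k$ is $n$-bounded whenever $r\geq n+2$, and that $k=n$ once $r$ is large enough. We disprove both assertions. The second fails already for $n=3$.
\medskip

{\bf Theorem C2.} {\it Let $q$ be an odd prime and $A$ an elementary abelian $q$-group of any rank $r\geq2$. Then $A$ acts on a finite $2$-group $G$ so that $C_G(a)$ is $3$-Engel for all $a\in A^{\#}$, while $G$ is not $3$-Engel.}
\medskip

The first assertion is harder to refute, and it fails by a wide margin. Given a prime $p$, put $\tau(0)=1$ and $\tau(j+1)=p^{\tau(j)}$.
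\medskip

{\bf Theorem C3.} {\it For every prime $p$ there is an integer $\kappa\geq2$ with the following property. Let $j,k$ be positive integers, $n=\kappa^j$ and $r=\tau(j)$. For every sufficiently large prime $q$, an elementary abelian group $A$ of order $q^r$ acts on a finite $p$-group $G$ so that the centralizers $C_G(a)$, $a\in A^{\#}$, consist of elements that are $n$-Engel in $G$, while $G$ is not $k$-Engel.}
\medskip

Thus every prime is exceptional for all large $n$, and $d$ cannot be omitted from Theorem A4(3). The examples satisfy the stronger Engel hypothesis of Theorem A2 as well. One question is left open. We do not know whether there is any function $r(n)$ such that $r\geq r(n)$ makes $k$ depend on $n$ alone, with no restriction on the primes. By Theorem C3, such a function is not bounded by any fixed iterate of the exponential function.

Theorem A4 rests on Zelmanov's theorem on Engel Lie algebras of characteristic zero. The large rank is used, as in \cite{GuSh,AcSh}, to place several fixed points in one centralizer. For Theorem C3 we construct finite groups modelled on the Witt algebra.

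The following property of coprime actions will be used freely (see \cite[Chapters 5 and 6]{Go}). If a noncyclic elementary abelian group $A$ acts coprimely on a finite group $K$, then $K$ is generated by the centralizers in $K$ of the maximal subgroups of $A$.

\section{About Lie rings and nilpotent groups}

We begin with a theorem of Zelmanov \cite{Ze}.

\begin{theorem}\label{zel}
An $n$-Engel Lie algebra over a field of characteristic zero is nilpotent.
\end{theorem}

Over $\mathbb Q$ the $n$-Engel identity is equivalent to its linearization
\begin{equation}\label{lin}
\sum_{\sigma\in S_n}[x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}]=0.
\end{equation}
Apply Theorem \ref{zel} to the free $n$-Engel Lie algebra of countable rank over $\mathbb Q$. For some $c$, the commutator $[x_1,\dots,x_{c+1}]$ is then a rational linear combination of consequences of \eqref{lin}. Clearing denominators gives a well-known corollary.

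\begin{corollary}\label{ce}
There are positive integers $c,e$, depending only on $n$, such that $e\gamma_{c+1}(L)=0$ for every Lie ring $L$ satisfying \eqref{lin}.
\end{corollary}

For a group $G$ with lower central series $(\gamma_i)$, let $L(G)=\bigoplus_i\gamma_i/\gamma_{i+1}$ be the associated Lie ring. If $G$ is nilpotent, then $L(G)$ has the same class as $G$. A subgroup $H$ determines the subring
$$L(G,H)=\bigoplus_i(H\cap\gamma_i)\gamma_{i+1}/\gamma_{i+1}.$$
We need the standard fact that $L(G,H)$ satisfies \eqref{lin} whenever $H$ is $n$-Engel (cf.\ \cite{WZ} and \cite[Section 4]{ASS}).

The next lemma uses Higman's method of decomposing a word (see \cite[Chapter 3]{Ne}).

\begin{lemma}\label{higman}
Let $G=\langle X\rangle$ be nilpotent of class at most $c$. If every subset of $X$ with at most $c$ elements generates an $n$-Engel subgroup, then $G$ is $n$-Engel.
\end{lemma}

\begin{proof}
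Let $F$ be free on $f_1,\dots,f_t$, and let $W$ be its verbal subgroup for the word $[x,_ny]$. For nonempty $S\subseteq\{1,\dots,t\}$ put $F_S=\langle f_i:i\in S\rangle$. As $F_S$ is a retract of $F$, its verbal subgroup is $W\cap F_S$. We claim that $W$ is generated by the subgroups $W_S=W\cap F_S\cap\gamma_{|S|}(F)$.

Let $\pi_i$ be the endomorphism of $F$ that kills $f_i$ and fixes the other generators. Given $w\in W$, replace $w$ by $w\,\pi_i(w)^{-1}$ for $i=1,\dots,t$ in turn. Each multiplier is an element of $W$ involving fewer than $t$ generators. The $\pi_i$ are commuting idempotents, so the final element is killed by all of them. Every nonconstant monomial in its Magnus expansion therefore involves all $t$ variables, and the element lies in $\gamma_t(F)$. The claim follows by induction on $t$.

Consider a homomorphism $F\to G$ sending each $f_i$ into $X$. It kills $W_S$ when $|S|\leq c$ by the hypothesis on $X$, and when $|S|>c$ by the hypothesis on the class. Hence it kills $W$. Any two elements of $G$ lie in the image of such a homomorphism, so $G$ is $n$-Engel.
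\end{proof}

\section{Proof of Theorem A4}

Throughout this section $A$ and $G$ are as in Theorem A4. We use the following theorem of Ward \cite{Wa}.

\begin{theorem}\label{ward}
A finite group is nilpotent if it admits a coprime action of an elementary abelian group of rank at least $3$ in which every nontrivial element has nilpotent centralizer.
\end{theorem}

Finite Engel groups are nilpotent by Zorn's theorem \cite[III.6.3]{Hu}, so Theorem \ref{ward} shows that $G$ is nilpotent. Let $X$ be the union of the subgroups $C_G(B)$, where $B$ runs over the maximal subgroups of $A$. Then
\begin{equation}\label{gen}
K=\langle K\cap X\rangle\ \text{ for every $A$-invariant subgroup $K$ of $G$.}
\end{equation}
Since any $r-1$ maximal subgroups of $A$ intersect nontrivially,
\begin{equation}\label{loc}
\text{any $r-1$ elements of $X$ generate an $n$-Engel subgroup.}
\end{equation}

\begin{proposition}\label{lie}
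The Lie ring $L(G)$ satisfies \eqref{lin}.
\end{proposition}

\begin{proof}
By \eqref{gen}, each factor $\gamma_i/\gamma_{i+1}$ is generated by images of elements of $X\cap\gamma_i$. The identity is multilinear, so it suffices to check it on $n+1$ such images. As $n+1\leq r-1$, by \eqref{loc} these images lie in $L(G,H)$ for some $n$-Engel subgroup $H$.
\end{proof}

\begin{proposition}\label{sol}
If a Sylow $p$-subgroup $H$ of $G$ has derived length at most $d$, then $H$ is $k$-Engel with $\{n,d\}$-bounded $k$.
\end{proposition}

\begin{proof}
Call an $H$-module $V$ of $p$-power order \emph{admissible} if $V(h-1)^n=0$ whenever $h$ lies in a subgroup generated by $n$ elements of $H\cap X$. Submodules and quotients of admissible modules are admissible. The factors $H^{(i)}/H^{(i+1)}$ are admissible by \eqref{gen} and \eqref{loc}.

Put $m=(n!)^{n^2}$, $k_0=1$ and $k_j=nk_{j-1}+n^{2j}\lceil\log_2m\rceil$. We claim that if $H^{(j)}$ acts trivially on an admissible module $V$, then $V(g-1)^{k_j}=0$ for all $g\in H$. Applied to the derived factors, this shows that $H$ is $dk_d$-Engel.

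The claim is clear for $j=0$. Let $j\geq1$ and $K=H^{(j-1)}$, so that $K$ acts on $V$ as an abelian group. Choose $h_1,\dots,h_n\in K\cap X$ and write $h_S=\prod_{i\in S}h_i$. In the commutative ring of endomorphisms of $V$ generated by the $h_i$ we have
\begin{align*}
0&=\sum_{S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}(h_S-1)^n
=\sum_{t=0}^n(-1)^{n-t}\binom nt\prod_{i=1}^n(h_i^t-1)\\
&=(n!+\nu)\prod_{i=1}^n(h_i-1),
\end{align*}
where $\nu$ lies in the ideal generated by the $h_i-1$. The last step uses $\sum_t(-1)^{n-t}\binom nt t^n=n!$. Since $(h_i-1)^n=0$, we have $\nu^{n^2}=0$, and so $m\prod_i(h_i-1)=0$. By \eqref{gen}, the submodule $W=[V,_nK]$ is annihilated by $m$.

The module $V/W$ has a series of length $n$ on whose factors $K$ acts trivially. By induction it is annihilated by $(g-1)^{nk_{j-1}}$. If $p>n$, then $W=0$ and we are done.

Suppose that $p\leq n$, and choose $s$ with $n\leq p^s\leq n^2$. The module $W$ has a series with at most $\log_2m$ elementary abelian factors. Let $U$ be one of them. For $h\in H\cap X$ the element $h^{p^s}$ acts trivially on $U$. By \eqref{gen}, all derived factors of $H/C_H(U)$ have exponent dividing $p^s$. Therefore $g^{p^{sj}}$ acts trivially on $U$, and $U(g-1)^{n^{2j}}=0$. This proves the claim.
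\end{proof}

\begin{proof}[Proof of Theorem A4]
Take $c$ and $e$ from Corollary \ref{ce}. Since $G$ is nilpotent, it has the required decomposition $G=P\times Q$. Proposition \ref{lie}, applied to $Q$, gives $e\gamma_{c+1}(L(Q))=0$. The order of $L(Q)$ is prime to $e$, so $Q$ has class at most $c$. This is (1). If $r\geq c+1$, then by \eqref{gen} and \eqref{loc} we may apply Lemma \ref{higman} to $Q=\langle Q\cap X\rangle$, which gives (2). Finally, (3) follows from (1) and Proposition \ref{sol}.
\end{proof}

If $r\geq2^d+1$, then $G^{(d)}$ is generated by the subgroups $C_G(a)^{(d)}$ with $a\in A^{\#}$ (see \cite[Proposition 3.2]{AcSh}). Part (3) therefore has the following consequence, valid for all primes.

\begin{corollary}
Let an elementary abelian group $A$ of rank at least $\max\{n+2,2^d+1\}$ act coprimely on a finite group $G$. If $C_G(a)$ is $n$-Engel and of derived length at most $d$ for all $a\in A^{\#}$, then $G$ is $k$-Engel with $\{n,d\}$-bounded $k$.
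\end{corollary}

\section{Proofs of Theorems C1 and C2}

\begin{proof}[Proof of Theorem C1]
Let $F$ be a finite field of characteristic $p$ containing a primitive $q$th root of unity $\omega$. Let $G$ be the group of upper unitriangular $q\times q$ matrices over $F$. Take for $A$ the additive group of polynomials $f$ over $\mathbb F_q$ of degree at most $r$ with $f(0)=0$, and let $f$ act as conjugation by $\mathrm{diag}(\omega^{f(1)},\dots,\omega^{f(q)})$.

A matrix lies in $C_G(f)$ exactly when its $(i,j)$ entry vanishes whenever $f(i)\neq f(j)$. A nonzero $f\in A$ takes each value at most $r$ times. Hence $C_G(f)$ is a direct product of unitriangular groups of degree at most $r$, and its class is at most $r-1\leq n$.

The matrices that differ from the identity only in the first row form an abelian normal subgroup isomorphic to $F^{q-1}$. Some element of $G$ acts on it as a single unipotent Jordan block. So $G$ is not $(q-2)$-Engel.
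\end{proof}

The next construction is in the spirit of the groups used by Bryant \cite{Br} and Kleiman \cite{Kl} to produce varieties without a finite basis of laws.

\begin{proof}[Proof of Theorem C2]
Let $B$ be the regular $\mathbb F_2A$-module, written multiplicatively. Define $\varphi:B\to\mathbb F_2$ by $\varphi(b)=1$ if $b$ has trivial stabilizer in $A$, and $\varphi(b)=0$ otherwise. This function is nonzero and $A$-invariant. It vanishes on the subgroups $C_B(a)$, $a\in A^{\#}$, which generate $B$. So it is not a homomorphism. Extend $\varphi$ linearly to the group algebra $V=\mathbb F_2B$. Note that $x^2=\varepsilon(x)$ for $x\in V$, where $\varepsilon$ is the augmentation.

Let $N$ be the group with generators $z$ and $u_b$ $(b\in B)$ and relations
$$z^2=u_b^2=[z,u_b]=1,\qquad [u_b,u_{b'}]=z^{\varphi(bb')}.$$
Then $z\neq1$ and $N/\langle z\rangle=V$. Indeed, order $B$ and let $\beta$ be the bilinear form on $V$ with $\beta(b,b')=\varphi(bb')$ for $b>b'$ and $\beta(b,b')=0$ otherwise. The relations hold in the central extension of $V$ with cocycle $\beta$. If two elements of $N$ have images $x,y\in V$, their commutator is $z^{\varphi(xy)}$.

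The semidirect product $BA$ acts on $N$ by permuting the $u_b$, with $B$ acting by translations. Hence $A$ acts on the $2$-group $G=NB$.

Let $g=g_0b'$ and $h=h_0b$, where $b,b'\in B$ and the elements $g_0,h_0\in N$ have images $y,x\in V$. The commutator $w=[g,h]$ lies in $N$ and has image
$$v=yb'(1+b)+xb(1+b').$$
We use the identity $[w,h,h]=[w,h]^{-2}[w,h^2]$. Since $[w,h]\equiv ww^b$ modulo $\langle z\rangle$ and $v^2=\varepsilon(v)=0$, we have
$$[w,h]^2=(ww^b)^2=[w,w^b]=z^{\varphi(v^2b)}=1.$$
The element $h^2\in N$ has image $x(1+b)$, and $vx(1+b)=\varepsilon(x)(1+b)(1+b')$. As $\varphi(1)=0$, we obtain
$$[g,_3h]=z^{\varepsilon(x)(\varphi(b)+\varphi(b')+\varphi(bb'))}.$$
If $g,h\in C_G(a)$ with $a\in A^{\#}$, then $b,b'\in C_B(a)$ and the right-hand side is trivial. It is not trivial for all $g,h\in G$, because $\varphi$ is not a homomorphism on $B$.
\end{proof}

\section{On groups associated with divided powers}

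Fix a finite field $F$ of characteristic $p$, a finite set $\Omega$ and scalars $\alpha_i\in F$ for $i\in\Omega$. Let
$$R=F[t_i:i\in\Omega]/(t_i^2:i\in\Omega),$$
and let $\m$ be the ideal generated by the $t_i$. For $S\subseteq\Omega$ put $t_S=\prod_{i\in S}t_i$ and $\alpha_S=\sum_{i\in S}\alpha_i$.

The ideal $\m$ carries divided powers (see \cite[\S3]{BO} for the general notion). For $u=\sum_Sc_St_S\in\m$, let $u^{(l)}$ be the coefficient of $\xi^l$ in $\prod_S(1+\xi c_St_S)$, and put $\exp u=\sum_{l\geq0}u^{(l)}$. Over a polynomial ring with integer coefficients the same definition gives $u^{(l)}=u^l/l!$. By specialization, for $u,v\in\m$ and $f\in R$,
\begin{equation}\label{dp}
\begin{gathered}
(u+v)^{(l)}=\sum_{i=0}^lu^{(i)}v^{(l-i)},\qquad (fu)^{(l)}=f^lu^{(l)},\\
u^{(i)}u^{(l)}=\binom{i+l}{i}u^{(i+l)},\qquad (u^{(i)})^{(l)}\in\mathbb Z\,u^{(il)}\quad(i\geq1).
\end{gathered}
\end{equation}
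In particular, $u^p=0$ and $\exp(u+v)=\exp u\,\exp v$.

Call an ideal $J\subseteq\m$ \emph{divided} if $u^{(l)}\in J$ for all $u\in J$ and $l\geq1$. For $Y\subseteq\m$, let $J(Y)$ be the ideal generated by the $u^{(l)}$ with $u\in Y$ and $l\geq1$. By \eqref{dp}, it is the smallest divided ideal containing $Y$. We write $\mu(u)$ for the least number of generators of the ideal $J(u)$.

\begin{lemma}\label{ideals}
Let $J\subseteq\m$ be an ideal.
\begin{enumerate}
\item If $w\in J\m$, then $w^{(l)}\in J^l$. In particular, $J^2$ is divided.
\item If $J$ is generated by $d$ elements, then $J^{d(p-1)+1}=0$.
\item If $J$ is generated by at most $p^h$ elements, then $\mu(w)\leq h+1$ for all $w\in J^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the first line of \eqref{dp}, and (2) holds because $u^p=0$ on $\m$. In (3), the first two parts give $w^{(l)}=0$ for $l\geq p^{h+1}$. If $l=\sum l_ip^i$ in base $p$, then $\prod_i(w^{(p^i)})^{l_i}$ equals $w^{(l)}$ times a multinomial coefficient prime to $p$. So $J(w)$ is generated by the elements $w^{(p^i)}$ with $0\leq i\leq h$.
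\end{proof}

Let $\partial$ be the $F$-derivation of $R$ with $\partial t_i=\alpha_it_i$. For $u\in\m$ put $T_u=\sum_{l\geq0}u^{(l)}\partial^l$, so that
$$T_u(t_S)=t_S\exp(\alpha_Su).$$
This formula shows that $T_u$ is multiplicative and unipotent, hence an automorphism of $R$. It also commutes with divided powers. By \eqref{dp} it suffices to check this on the elements $t_S$, and both $t_S$ and $T_u(t_S)$ have zero $l$th divided power for $l\geq2$. Evaluating on $t_S$, we now find that $T_uT_v=T_{u+T_uv}$. Therefore the operation
$$u*v=u+T_uv$$
is associative. It has identity $0$, and $u$ has inverse $\bar u=-T_u^{-1}u$.

For the rest of the paper $G$ denotes the finite $p$-group $(\m,*)$. It is an analogue of the group of substitutions $x\mapsto x+u(x)$, with $T_u$ given by Taylor's formula. Powers in $G$ are written $u^{*l}$. Commutators and conjugates are always taken in $G$.

\begin{lemma}\label{sub}
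Let $J$ be a divided ideal.
\begin{enumerate}
\item If $u\in J$ and $f\in R$, then $T_uf-f\in J\m$. Hence $J$ is a subgroup of $G$.
\item If $w\in G$, then $w*J*\bar w$ is the divided ideal $T_wJ$.
\item The function $\mu$ is constant on conjugacy classes. An element of $G$ that normalizes $\langle Y\rangle$ also normalizes $J(Y)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\partial R\subseteq\m$. For $u\in J$ it gives
$$w*u*\bar w=w+T_wu+T_wT_u\bar w\in w+T_w\bar w+T_wJ=T_wJ,$$
and (2) follows by comparing orders. Thus conjugation permutes the divided ideals, and $J(w*Y*\bar w)=T_wJ(Y)$. This proves the statement on $\mu$. By (1) we have $J(Y)=J(\langle Y\rangle)$. So if $w$ normalizes $\langle Y\rangle$, then $T_w$ preserves $J(Y)$ and $J(Y)^2$, and (2) applies.
\end{proof}

Let $\Phi^i(H)$ denote the $i$th iterated Frattini subgroup of $H$. The point of the next lemma is that its bound does not depend on the number of generators of the ideal $J(Y)$.

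\begin{lemma}\label{key}
If $Y\subseteq G$ and $|Y|\leq d$, then $\Phi^{d(p-1)+2}(\langle Y\rangle)\subseteq J(Y)^2$.
\end{lemma}

\begin{proof}
Put $H=\langle Y\rangle$, $J=J(Y)$ and $M=J/J^2$. By Lemma \ref{sub}(1), $H\subseteq J$ and the maps $T_u$, $u\in H$, act on $M$ as $R$-module automorphisms. Let $M_0$ be the submodule generated by the images of the $v^{(l)}$ with $v\in Y$ and $l\geq2$.

Take $u,v\in Y$ and put $w=T_uv-v\in J\m$. For $l\geq2$, Lemma \ref{ideals}(1) gives
$$T_u(v^{(l)})=v^{(l)}+v^{(l-1)}w+\sum_{i=2}^lv^{(l-i)}w^{(i)}\equiv v^{(l)}\pmod{J^2}.$$
So $H$ acts trivially on $M_0$. The module $M/M_0$ is generated by the image of $Y$, and in it
$$T_uv-v=\sum_{l\geq1}u^{(l)}\partial^lv=(\partial v)u.$$
Let $\mathfrak a$ be the ideal generated by the elements $\partial v$, $v\in Y$. By $R$-linearity, $H$ acts trivially on the factors of the series $\mathfrak a^iM+M_0$, $i\geq0$. By Lemma \ref{ideals}(2), this series reaches $M_0$ in at most $d(p-1)+1$ steps.

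We obtain $H$-invariant ideals $J=J_0\supseteq\dots\supseteq J_m=J^2$, where $m=d(p-1)+2$, such that $H$ acts trivially on each $J_i/J_{i+1}$. Each $H\cap J_i$ is a subgroup. The map $u\mapsto u+J_{i+1}$ is a homomorphism from it to the additive group $J_i/J_{i+1}$, with kernel $H\cap J_{i+1}$. Hence $\Phi^i(H)\subseteq J_i$ for all $i\leq m$.
\end{proof}

\begin{lemma}\label{descent}
Let $Y_0,Y_1,\dots$ be subsets of $G$ of size at most $p^s$ such that $Y_{i+1}\subseteq J(Y_i)^2$ for all $i$. If $\mu(u)\leq\tau(j)$ for all $u\in Y_0$, then $J(Y_i)=0$ for $i\geq j+(2s+4)p$.
\end{lemma}

\begin{proof}
We show that $\mu\leq\tau(j-i)+2s+4$ on $Y_i$ for $0\leq i\leq j$. This holds for $i=0$. If it holds for $i$, then the number of generators of $J(Y_i)$ is at most
$$p^s(\tau(j-i)+2s+4)\leq p^s(2s+5)\tau(j-i)\leq p^{2s+3}\tau(j-i).$$
For $i<j$, Lemma \ref{ideals}(3) now gives the required bound on $Y_{i+1}$.

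Taking $i=j$, we see that $J(Y_j)$ has at most $p^{2s+3}$ generators. Its $p^{2s+4}$th power is therefore zero. It remains to note that $J(Y_{i+1})\subseteq J(Y_i)^2$ for all $i$ and that $2^{(2s+4)p}\geq p^{2s+4}$.
\end{proof}

\begin{proposition}\label{engel}
There is an integer $\kappa\geq2$, depending only on $p$, such that for all $j\geq1$ every $y\in G$ with $\mu(y)\leq\tau(j)$ is $\kappa^j$-Engel in $G$.
\end{proposition}

\begin{proof}
We first bound the order of $y$. By Lemma \ref{key}, $u^{*p^{p+1}}\in J(u)^2$ for every $u\in G$. Lemma \ref{descent} with $s=0$ therefore applies to the one-element sets $\{y^{*p^{(p+1)i}}\}$. It shows that the order of $y$ divides $p^s$, where from now on $s=(p+1)(j+4p)$.

Let $x\in G$. Put $z_0=[x,y]$ and $z_{i+1}=[z_i,_{p^{2s+1}}y]$. Let $Y_0=\{y,y^x\}$, and for $i\geq1$ let $Y_i$ be the set of conjugates of $z_i$ under $\langle y\rangle$. For every $i$ we have $|Y_i|\leq p^s$, and the subgroup $H_i=\langle Y_i\rangle$ contains $z_i$ and is normalized by $y$.

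The factors of the Frattini series of $H_i$ are elementary abelian. Commuting $p^s$ times with $y$ therefore takes each term of this series into the next. Since $p^{s+1}\geq p^s(p-1)+2$, Lemma \ref{key} gives
$$z_{i+1}\in\Phi^{p^{s+1}}(H_i)\subseteq J(Y_i)^2.$$
By Lemma \ref{sub}(3), $Y_{i+1}\subseteq J(Y_i)^2$ and $\mu(y^x)=\mu(y)$. Lemma \ref{descent} now shows that $[x,_ny]$ is trivial for
$$n=1+p^{2s+1}\bigl(j+(2s+4)p\bigr).$$
As $s$ is a linear function of $j$, this is at most $\kappa^j$ for a suitable $\kappa=\kappa(p)$.
\end{proof}

\section{Proof of Theorem C3}

We still have to show that, for suitable parameters, $G$ is far from being an Engel group of small length. The main step is to find elements of large order. We expand powers as sums over rooted trees, as is done for compositions in \cite{Bu}.

An \emph{$N$-tree} is a rooted tree together with a function $\lambda$ from its vertices to $\{1,\dots,N\}$ that strictly decreases from parent to child. We call $\lambda(i)$ the label of the vertex $i$, and write $\deg i$ for the number of its children.

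\begin{lemma}\label{trees}
For every $N\geq1$ there is a nonempty finite set $I$ such that the polynomial
$$f=\sum_{\Theta}\prod_{i\in I}X_i^{\deg i},$$
where $\Theta$ runs over the $N$-trees with vertex set $I$, is nonzero modulo $p$.
\end{lemma}

\begin{proof}
We construct disjoint sets $I_1,\dots,I_N$, starting with $|I_1|=1$. Given $I_l$ with $l<N$, assign to its elements $i$ distinct powers $d_i$ of $p$, larger than all those assigned before. Then take $I_{l+1}$ of size $\sum_{i\in I_l}d_i$. Put $d_i=0$ for $i\in I_N$, and let $I=\bigcup_lI_l$. We show that the coefficient of $\prod_iX_i^{d_i}$ in $f$ is $1$ modulo $p$.

Let $\mathcal T_l$ be the set of $N$-trees on $I_1\cup\dots\cup I_l$ in which the vertices of $I_l$ have no children and every other vertex $i$ has $d_i$ children. Put
$$Z_l=\sum_{\Theta\in\mathcal T_l}\ \prod_{i\in I_l}\binom{\lambda(i)-1}{N-l}.$$
The coefficient in question is $Z_N$, while $Z_1=\sum_{b=1}^N\binom{b-1}{N-1}=1$. So it suffices to prove that $Z_{l+1}\equiv Z_l\pmod p$ for $l<N$.

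Partition $I_{l+1}$ into blocks $D_i$ of size $d_i$, where $i\in I_l$. The direct product of cyclic groups of orders $d_i$, each permuting its own block regularly, is a $p$-group. It acts on $\mathcal T_{l+1}$ and preserves the summands of $Z_{l+1}$. Modulo $p$ we need only count its fixed points. These are the trees in which the vertices of each block have a common parent and a common label.

In such a tree the parent of $D_i$ has at least $d_i$ children, so it is a vertex $i'\in I_l$ with $d_{i'}\geq d_i$. Taking the blocks in decreasing order of size, we see that $D_i$ is exactly the set of children of $i$. A fixed tree is therefore the same thing as a tree in $\mathcal T_l$ together with a label $b<\lambda(i)$ for each block $D_i$. The choice of this label contributes the factor
$$\sum_{b=1}^{\lambda(i)-1}\binom{b-1}{N-l-1}^{d_i}\equiv\sum_{b=1}^{\lambda(i)-1}\binom{b-1}{N-l-1}=\binom{\lambda(i)-1}{N-l}\pmod p.$$
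Hence $Z_{l+1}\equiv Z_l\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem C3]
Take $\kappa$ from Proposition \ref{engel}. Let $N\geq k$ be a power of $p$, let $I$ and $f$ be as in Lemma \ref{trees}, and put $\Omega=I\cup\{0\}$, where $0$ is a new index.

Choose vectors $v_i\in\mathbb Z^r$ for $i\in\Omega$, and write $v_S=\sum_{i\in S}v_i$. We require that
$$\det(v_{S_1},\dots,v_{S_r})\neq0$$
whenever $S_1,\dots,S_r$ are pairwise disjoint nonempty subsets of $\Omega$. This is possible because each of these finitely many determinants is a nonzero polynomial in the coordinates of the $v_i$. Let $q\neq p$ be any prime dividing none of them.

Take a finite field $F$ of characteristic $p$ that contains a primitive $q$th root of unity $\omega$. Enlarging $F$ if necessary, choose $\alpha=(\alpha_i)_{i\in I}$ in $F$ with $\alpha_If(\alpha)\neq0$, and put $\alpha_0=0$. Let $G$ be the group constructed in Section 5 from these data.

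Let $a\in A=\mathbb F_q^r$ act on $R$ by $t_i\mapsto\omega^{a\cdot v_i}t_i$. This action commutes with $\partial$ and with divided powers, so $A$ acts on $G$ by automorphisms. Suppose that $a\neq0$ and $y\in C_G(a)$. Then $y$ is a linear combination of monomials $t_S$ with $a\cdot v_S=0$. By the choice of $q$, no $r$ such sets $S$ are pairwise disjoint. Hence $y^{(l)}=0$ for $l\geq r$, and $\mu(y)\leq r=\tau(j)$. By Proposition \ref{engel}, $y$ is $n$-Engel in $G$.

It remains to show that $G$ is not $k$-Engel. Put $u=\sum_{i\in I}t_i$ and $x_l=u^{*l}$. Then $x_0=0$ and
$$x_{l+1}=x_l*u=x_l+\sum_{i\in I}t_i\exp(\alpha_ix_l).$$
For a tree $\Theta$ on a nonempty subset of $I$, let $m(\Theta)$ be the product of $\alpha_i^{\deg i}t_i$ over its vertices. We claim that $x_l$ is the sum of the $m(\Theta)$ over all such $l$-trees. Assuming this for $l$, we have
$$t_i\exp(\alpha_ix_l)=t_i\prod_\Theta\bigl(1+\alpha_im(\Theta)\bigr).$$
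In the expansion the terms with a repeated vertex vanish. The other terms correspond to the $(l+1)$-trees whose root is $i$ and has label $l+1$. The claim follows by induction. In particular, the coefficient of $t_I$ in $\partial x_N$ is $\alpha_If(\alpha)$. Hence $t_0\,\partial x_N\neq0$.

Since $\partial t_0=0$, we have
$$x_N*t_0=x_N+t_0,\qquad t_0*x_N=t_0+x_N+t_0\,\partial x_N.$$
So $t_0$ does not commute with $u^{*N}$ in $G$. The ideal $W=t_0R$ is divided and invariant under all $T_w$, so it is a normal subgroup of $G$ by Lemma \ref{sub}. As $\partial W\subseteq W$ and $W^2=0$, the operation $*$ coincides with addition on $W$. Thus $W$ is elementary abelian. Since $N$ is a power of $p$, it follows that $[t_0,_Nu]=[t_0,u^{*N}]$, which is nontrivial. Therefore $G$ is not $N$-Engel, and so it is not $k$-Engel.
\end{proof}

\end{document}
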